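# On the second-order condition in extreme value theory: GARCH(1,1) processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic bias of tail estimators, the best number of order statistics and bias correction are all derived from the second-order condition of extreme value theory. These methods are routinely applied to GARCH data, although it has not been known whether the stationary GARCH distribution satisfies the condition. We give a necessary and sufficient criterion for the GARCH(1,1) process with normal or Student innovations, and show that both answers occur. Let $\alpha,\beta$ be the coefficients and $p$ the tail index. For normal innovations and $p\ge1$, the condition holds with $\rho=-2/p$ if $\alpha(p+1)\le1$. For Student innovations with $\nu$ degrees of freedom, it holds if $\beta\ge\alpha(\nu-2)$. On the other hand, for every $\beta$ the normal model violates the condition when $\alpha$ is small enough, and the constant 1 above cannot be increased.

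As an application, we obtain the asymptotic bias and the optimal rate of the Hill estimator for these processes.

## 1. Introduction

The *second-order condition* of extreme value theory describes how a tail approaches its Pareto limit [see, e.g., de Haan and Ferreira (2006), Section 2.3]. It requires the deviation from the limit to have, asymptotically, a fixed shape and a fixed sign; cf. Condition 2.1 below. For a distribution given by a formula, it is usually checked by a Taylor expansion.

The *GARCH(1,1)* process [Engle (1982), Bollerslev (1986, 1987)] is the standard model for financial returns. Its stationary distribution is given only implicitly, by a stochastic recurrence equation. That this distribution has a Pareto-like tail follows from Kesten (1973) and Goldie (1991); see Mikosch and Stărică (2000). Whether it satisfies the second-order condition, and with which parameter $\rho$, has to our knowledge remained open even for normal innovations.

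The question matters for several reasons:

- Limit theorems for tail estimators under serial dependence need an assumption that controls the bias [Drees (2000, 2003), Kulik, Soulier and Wintenberger (2019)].
- The best number of order statistics, and the resulting rate of convergence, are determined by $\rho$.
- Bias correction for time series presupposes the condition [de Haan, Mercadier and Zhou (2016)], and GARCH processes are a principal test case for it.

Several authors have studied the remainder in the Kesten–Goldie theorem. Goldie (1991, Theorems 3.2 and 4.7) bounds it up to a contour integral around the complex roots of a moment equation, without locating the roots or deciding whether they contribute; Buraczewski, Damek and Przebinda (2015) give further upper bounds; de Calan et al. (1985) and Jögi, Sornette and Blank (1998) relate complex roots to log-periodic corrections and study examples. The closest work is Baek et al. (2009). They prove a weak form of second-order regular variation for random difference equations, which suggests a specific second-order term, of relative order $x^{-2}$ in the present setting.

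We show that this term is the correct one in explicit parameter regions that contain typical fitted models. We also show that it is not correct in general. For normal innovations and a small ARCH coefficient, oscillating terms dominate and the second-order condition fails. The main difficulty is to prove that the coefficients of these terms, which depend on the unknown stationary law, do not all vanish.

The results on the tail are stated in Section 2, and their consequences for the Hill estimator in Section 3. Section 4 contains the proofs. A calculation for the ARCH(1) process is given in the Appendix.

## 2. The model and its tail

Let $Z,Z_t$, $t\in\mathbb Z$, be i.i.d., either standard normal or Student with $\nu>2$ degrees of freedom scaled to unit variance. For $\omega>0$, $\alpha>0$ and $\beta\ge0$, consider
$$X_t=\sigma_tZ_t,\qquad \sigma_t^2=\omega+\alpha X_{t-1}^2+\beta\sigma_{t-1}^2 .$$
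Write $A=\beta+\alpha Z^2$. We assume $E\log A<0$, which characterizes strict stationarity [Nelson (1990)] and implies $\beta<1$. For the stationary solution put $\bar F(x)=P(X_0>x)$. Define
$$\varphi(s)=EA^s,\qquad \mu(s)=E|Z|^{2s}.$$
By convexity, the *moment equation* $\varphi(s)=1$ has a unique root $\kappa>0$ in the interval where $EA^s$ is finite. The tail index is $p=2\kappa$, and the extreme value index is $\gamma=1/p$.

**Condition 2.1** (Second-order condition). There are $\rho\le0$ and a function $a(t)\to0$, eventually of constant sign, such that for all $x>0$,
$$\lim_{t\to\infty}\frac{\bar F(tx)/\bar F(t)-x^{-p}}{a(t)}=x^{-p}\int_1^xs^{p\rho-1}\,ds .$$

This is equivalent to the usual formulation for the tail quantile function, with the same $\rho$ [de Haan and Ferreira (2006), Theorem 2.3.9].

### 2.1. Tail expansion

Let $Y=\sigma_0^2/\omega$, and let $V$ be uniform on $(0,1)$ and independent of the process. Define
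$$d(s)=E(Y-V)^{s-1},\qquad G(s)=\frac{\mu(s)\,d(s)}{1-\varphi(s)} .$$
Outside their domains of convergence, $\varphi$, $\mu$ and $d$ denote meromorphic continuations.

**Theorem 2.1.** *The function $G$ is meromorphic in a neighbourhood of the strip $0<\operatorname{Re}s\le\kappa+1$ and has finitely many poles in the strip. These are $\kappa$, $\kappa+1$, and those roots of $\varphi(s)=1$ with $\operatorname{Re}s>\kappa$ that are not cancelled by zeros of $d$.*

*Let $\kappa+\delta$ be the smallest real part of a pole other than $\kappa$. Let $r+1$ be the highest order of a pole on the line $\operatorname{Re}s=\kappa+\delta$, and call the poles of that order on that line* leading. *Then, as $x\to\infty$,*
$$x^p\bar F(x)=C+x^{-2\delta}(\log x)^r\{\Psi(\log x)+o(1)\},\qquad C=\frac{\omega^\kappa\mu(\kappa)d(\kappa)}{2\varphi'(\kappa)}, \tag{1}$$
*where $\Psi$ is a nonzero real trigonometric polynomial with frequencies $-2\operatorname{Im}s$, $s$ leading. Condition 2.1 holds if and only if $\kappa+\delta$ is the only leading pole, and then $\rho=-2\delta/p$.*

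*If $EA^{\kappa+1}<\infty$ and $\varphi(s)\ne1$ for $\kappa<\operatorname{Re}s\le\kappa+1$, then*
$$\bar F(x)=Cx^{-p}\{1-bx^{-2}+o(x^{-2})\},\qquad b=\frac{\omega\kappa\,\mu(\kappa+1)}{\mu(\kappa)\{\varphi(\kappa+1)-1\}}>0. \tag{2}$$

The ratio $\mu(\kappa+1)/\mu(\kappa)$ equals $p+1$ for normal innovations and $(p+1)(\nu-2)/(\nu-p-2)$ for Student innovations.

### 2.2. Validity of the condition

**Theorem 2.2.** *Let $Z$ be normal. Suppose that*

1. *$\alpha\{1+\max(p,1)\}\le1$, or*
2. *$\beta=0$ and $1/7\le\alpha\le1$.*

*Then (2) holds, and Condition 2.1 is satisfied with $\rho=-2/p$.*

**Theorem 2.3.** *Let $Z$ be Student.*

1. *If $\beta\ge\alpha(\nu-2)$, then $\varphi(s)=1$ has exactly one root $\kappa_1$ in $(\nu/2,\nu/2+1)$, and Condition 2.1 is satisfied with $\rho=-\min(1,\kappa_1-\kappa)/\kappa$. If moreover $\nu>p+2$, then (2) holds and $\rho=-2/p$.*
2. *If $\beta<\alpha(\nu-2)$ and $(p+3)\{1-\beta+\alpha(\nu-2)\}\le\nu+1$, then (2) holds, and Condition 2.1 is satisfied with $\rho=-2/p$.*

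**Remark 2.1.** Theorem 2.2 covers all normal models with $\alpha\le1/5$ and $p\le4$, all those with $\alpha\le1/9$ and $p\le8$, and all integrated ones ($\alpha+\beta=1$, so $p=2$) with $\alpha\le1/3$. For $\alpha=0.08$ and $\beta=0.9$, Theorem 2.3 covers every $\nu\le13$.

**Remark 2.2.** When $\nu<p+2$, one might expect the tail of the innovations to produce a second-order term $x^{-\nu}$. It does not: the pole of $\mu$ at $\nu/2$ is cancelled by that of $\varphi$.

### 2.3. Failure of the condition

For $0\le\beta<1$, let $\ell=\ell(\beta)$ be the solution in $(1,e]$ of $\ell\log\ell=\ell-\beta$.

**Theorem 2.4.** *Let $Z$ be normal, and fix $\beta\in[0,1)$ and $\delta_0\in(0,1)$. For all sufficiently small $\alpha$, we have $\delta<\delta_0$ and no leading pole is real. Hence Condition 2.1 fails, and $x^p\bar F(x)-C$ changes sign at arbitrarily large $x$. Moreover, $\alpha p\to\ell(\beta)$ as $\alpha\to0$.*

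**Remark 2.3.** Since $\ell(\beta)\to1$ as $\beta\to1$, the constant 1 in part 1 of Theorem 2.2 cannot be replaced by a larger one.

**Remark 2.4.** The criterion of Theorem 2.1 applies to all parameter values. The explicit regions of Theorems 2.2–2.4 do not exhaust the parameter space, and we do not determine the boundary between the two kinds of behaviour.

## 3. Consequences for the Hill estimator

Let $X_{1,n}\le\dots\le X_{n,n}$ be the order statistics of $X_1,\dots,X_n$. The Hill (1975) estimator of $\gamma$ is
$$\hat\gamma_{k,n}=\frac1k\sum_{i=0}^{k-1}\log\frac{X_{n-i,n}}{X_{n-k,n}} .$$
Define $u_n$ by $n\bar F(u_n)=k$, and put
$$B(u)=\int_1^\infty\frac{\bar F(us)}{\bar F(u)}\frac{ds}s-\gamma,\qquad v^2=\gamma^2\Big\{1+2\sum_{j\ge1}\lim_{x\to\infty}P(X_j>x\mid X_0>x)\Big\}.$$

**Theorem 3.1.** *Suppose that $n^\varepsilon\le k\le n^{1-\varepsilon}$ for some $\varepsilon>0$. Then*
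$$\sqrt k\,\{\hat\gamma_{k,n}-\gamma-B(u_n)\}\to^dN(0,v^2).$$
*Moreover, $B(u)=u^{-2\delta}(\log u)^r\{\tilde\Psi(\log u)+o(1)\}$, where $\tilde\Psi$ is a trigonometric polynomial with the same frequencies as $\Psi$. If (2) holds, then*
$$B(u_n)\sim B_0\,(k/n)^{2/p},\qquad B_0=\frac{2b}{p(p+2)C^{2/p}} .$$

The two kinds of behaviour lead to different conclusions:

- Under (2), the approximate mean square error $v^2/k+B_0^2(k/n)^{4/p}$ is minimal for
$$k\sim\Big(\frac{p\,v^2}{4B_0^2}\Big)^{p/(p+4)}n^{4/(p+4)} .$$
The optimal rate is $n^{-2/(p+4)}$, and the bias is positive.
- In the situation of Theorem 2.4, balance bias and standard deviation by choosing $k$ with $\sqrt k\,u_n^{-2\delta}(\log u_n)^r\to1$. Then $\log u_n\to\infty$ with increments tending to zero, so $\tilde\Psi(\log u_n)$ has a whole interval of limit points. Hence $\sqrt k(\hat\gamma_{k,n}-\gamma)$ has no limit distribution.

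## 4. Proofs

In this section $A_1,A_2,\dots$ are independent copies of $A$ and $\Pi_j=A_1\cdots A_j$, with $\Pi_0=1$. We use the representation
$$Y=1+\Pi_1+\Pi_2+\cdots .$$
The density of $A$ on $(\beta,\infty)$ is
$$f_A(a)\propto(a-\beta)^{-1/2}e^{-a/(2\alpha)}\qquad\text{or}\qquad f_A(a)\propto(a-\beta)^{-1/2}(a-\beta')^{-(\nu+1)/2}$$
in the normal and the Student case, respectively, where $\beta'=\beta-\alpha(\nu-2)$. Let $f$ be the density of $\log A$.

Since $\varphi<1$ on $(0,\kappa)$, Minkowski's inequality or subadditivity gives $EY^s<\infty$ for $s<\kappa$. Hence $d$ is analytic for $0<\operatorname{Re}s<\kappa+1$. Integrating over $V$ gives $s\,d(s)=EY^s-E(Y-1)^s$, and $E(Y-1)^s=\varphi(s)EY^s$. Therefore
$$EY^s=\frac{s\,d(s)}{1-\varphi(s)},\qquad 0<\operatorname{Re}s<\kappa . \tag{3}$$
This identity is classical; see de Calan et al. (1985) and Guivarc'h (2006, Section 7.2).

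We need four lemmas.

**Lemma 4.1.** *There is $\eta>0$ such that the following holds for $0<\operatorname{Re}s\le\kappa+1+\eta$. The bounds are uniform when $\operatorname{Re}s$ is bounded away from zero.*

1. *The function $\mu/(1-\varphi)$ is meromorphic, has no zeros, and decays exponentially as $|\operatorname{Im}s|\to\infty$. Its poles are the roots of $\varphi(s)=1$. These are finite in number and consist of the simple root $\kappa$ and of roots with $\kappa+\eta<\operatorname{Re}s\le\kappa+1$.*
2. *The function $d$ is meromorphic and is $O(|s|)$ as $|\operatorname{Im}s|\to\infty$. Its only pole is a simple one at $\kappa+1$, with residue $-\kappa d(\kappa)/\varphi'(\kappa)$.*

*Proof.* 1. In the two cases,
$$\mu(s)=\frac{2^s\,\Gamma(s+\frac12)}{\sqrt\pi}\qquad\text{and}\qquad\mu(s)=\frac{(\nu-2)^s\,\Gamma(s+\frac12)\Gamma(\frac\nu2-s)}{\sqrt\pi\,\Gamma(\frac\nu2)} .$$
So $\mu$ has no zeros and decays exponentially, by Stirling's formula.

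In the normal case $\varphi$ is analytic for $\operatorname{Re}s>0$. In the Student case $f(x)=c_0e^{-\nu x/2}+O(e^{-(\nu/2+1)x})$ as $x\to\infty$, with $c_0>0$. Hence
$$\varphi(s)=\frac{c_0}{\nu/2-s}+\int e^{sx}\big\{f(x)-c_0e^{-\nu x/2}1_{\{x>0\}}\big\}\,dx$$
continues $\varphi$ to $0<\operatorname{Re}s<\nu/2+1$. In this strip $\mu$ and $\varphi$ both have a single, simple pole at $\nu/2$, and the two cancel in $\mu/(1-\varphi)$. Recall that $\kappa<\nu/2$.

By the Riemann–Lebesgue lemma, $\varphi(s)\to0$ as $|\operatorname{Im}s|\to\infty$, locally uniformly in $\operatorname{Re}s$. Since $\log A$ has a density, $|\varphi(s)|<1$ for $0<\operatorname{Re}s\le\kappa$, $s\ne\kappa$. Also $\varphi'(\kappa)>0$. The assertion follows for small $\eta$. We take $\eta<1$ and, in the Student case, $\eta<\nu/2-\kappa$.

2. Put $R(s)=E\{(Y-V)^{s-1}-(Y-1)^{s-1}\}$. For $1<\operatorname{Re}s<\kappa+2$, the integrand is bounded on $\{Y<2\}$, and has modulus at most $2|s-1|Y^{\operatorname{Re}s-2}$ on $\{Y\ge2\}$. So $R$ is analytic and $O(|s|)$ there. By (3), for $1<\operatorname{Re}s<\kappa+1$,
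$$d(s)=R(s)+\frac{(s-1)\varphi(s-1)d(s-1)}{1-\varphi(s-1)} .$$
By part 1, the right-hand side gives the required continuation. ∎

The next lemma is the Wiener–Hopf factorization of the random walk $\log\Pi_j$.

**Lemma 4.2.** *There is a nonzero measure $U$ on $[0,\infty)$, with $\int e^{-\theta y}U(dy)<\infty$ for all $\theta>0$, such that the following holds. Put*
$$h(x)=\int f(x+y)\,U(dy),\qquad\chi(s)=\int_0^\infty e^{sx}h(x)\,dx .$$
*Whenever $\operatorname{Re}s>0$ and $EA^{\operatorname{Re}s}<\infty$,*
$$1-\varphi(s)=\{1-\chi(s)\}\{1-\chi_-(s)\}, \tag{4}$$
*where $\chi_-$ is analytic and $|\chi_-|<1$ in the whole half-plane $\operatorname{Re}s>0$.*

*Proof.* The walk drifts to $-\infty$. Let $H_-\le0$ be its first weak descending ladder height, $\chi_-(s)=Ee^{sH_-}$, and $U$ the renewal measure of $-H_-$. Then $\int e^{-\theta y}U(dy)=1/\{1-\chi_-(\theta)\}$.

By duality, $h$ is the defective density of the first strict ascending ladder height, and (4) holds for $\operatorname{Re}s=0$ [Feller (1971), Sections XII.2, XII.3 and XVIII.3]. Since $\chi(\theta)\le\varphi(\theta)/\{1-\chi_-(\theta)\}$ for real $\theta>0$, the identity extends by analyticity. ∎

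The following lemma uses a continuous form of the Eneström–Kakeya argument.

**Lemma 4.3.** *Suppose that $EA^{\kappa+1}<\infty$ and*
$$E[A^\kappa;A>a]<a^{\kappa+1}f_A(a)\qquad\text{for all }a>1. \tag{5}$$
*Then $\varphi(s)\ne1$ for $\kappa<\operatorname{Re}s\le\kappa+1$.*

*Proof.* By (5), $aE[A^\kappa;A>a]$ is strictly decreasing for $a\ge1$. Put $T(x)=\int_x^\infty e^{\kappa y}h(y)\,dy$. Then
$$e^xT(x)=\int e^{-(\kappa+1)y}\;e^{x+y}E[A^\kappa;A>e^{x+y}]\;U(dy)$$
is strictly decreasing for $x\ge0$. By (4), $\chi(\kappa)=1$. So for $w=\theta+it$ with $0<\theta\le1$,
$$\chi(\kappa+w)-1=w\int_0^\infty e^{itx}\,e^{\theta x}T(x)\,dx .$$
The function $e^{\theta x}T(x)$ is positive, integrable and strictly decreasing. Hence the integral is positive if $t=0$, and its imaginary part has the sign of $t$ otherwise. Now use (4). ∎

**Lemma 4.4.** *Let $y\ge0$, $q\ge3$ and $0<\lambda_1\le\lambda\le\lambda_2$. Let $A^*$ have density proportional to $(y+a)^q(a-\beta)^{-1/2}e^{-qa/\lambda}$ on $(\beta,\infty)$, and put $\hat a=\max(\beta,\lambda-y)$. There are $c_1,c_2>0$, depending only on $\beta,\lambda_1,\lambda_2$, such that*
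$$P(|A^*-\hat a|>\varepsilon)\le c_1q\,e^{-c_2q\varepsilon^2},\qquad0<\varepsilon\le1 .$$
*If $y=0$ and $\lambda_1>\beta$, the same bound holds for $E[A^*+1/A^*;\,|A^*-\hat a|>\varepsilon]$.*

*Proof.* Put $g(a)=\log(y+a)-a/\lambda$ and $z=(a-\hat a)/\lambda$. For $a>\beta$,
$$g(a)-g(\hat a)\le\log(1+z)-z .$$
This is an equality if $\hat a=\lambda-y$, and follows from $y+\beta>\lambda$ otherwise.

Also $g(a)\ge g(\hat a)-1/(q\lambda)$ on $[\hat a,\hat a+1/q]$, which bounds the normalizing constant from below. Hence the density of $A^*$ is at most
$$\text{const}\cdot q\,(a-\beta)^{-1/2}\{(1+z)e^{-z}\}^q .$$
For $|a-\hat a|>\varepsilon$ we have $(1+z)e^{-z}\le e^{-c\varepsilon^2}$ with a constant $c>0$. Apply this to $q-2$ of the factors. The remaining two give a uniformly bounded integral. If $y=0$ and $\lambda>\beta$, then $1+z=a/\lambda$, so they also absorb the factor $a+1/a$. ∎

**Proof of Theorem 2.1.** The statements on the poles follow from Lemma 4.1. In particular $\kappa+1$ is a pole, because $\mu/(1-\varphi)$ has no zeros.

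Let $H(x)=P(YZ^2>x)$, so that $\bar F(x)=\frac12H(x^2/\omega)$. By (3),
$$\int_0^\infty x^{s-1}H(x)\,dx=\frac{\mu(s)EY^s}s=G(s),\qquad0<\operatorname{Re}s<\kappa .$$
The function $H$ is continuous and $G$ decays exponentially on vertical lines. We apply Mellin inversion and move the line of integration to $\operatorname{Re}s=\kappa+1+\eta$. This gives
$$H(x)=-\sum\operatorname{Res}\{x^{-s}G(s)\}+O(x^{-\kappa-1-\eta}).$$
A pole $s$ of order $j$ contributes $x^{-s}$ times a polynomial in $\log x$ of exact degree $j-1$. The pole $\kappa$ contributes $\mu(\kappa)d(\kappa)x^{-\kappa}/\varphi'(\kappa)$. Since $G(\bar s)=\overline{G(s)}$, we obtain (1).

Under the last hypothesis of the theorem, the only other pole is $\kappa+1$. It contributes
$$\frac{\mu(\kappa+1)}{1-\varphi(\kappa+1)}\,\frac{\kappa\,d(\kappa)}{\varphi'(\kappa)}\,x^{-\kappa-1},$$
which gives (2).

If $\kappa+\delta$ is the only leading pole, then $\Psi$ is a nonzero constant. By (1), Condition 2.1 holds with $p\rho=-2\delta$ and $a(t)=-2\delta\,(\Psi/C)\,t^{-2\delta}(\log t)^r$.

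Conversely, suppose that Condition 2.1 holds. Put $L(u)=e^{pu}\bar F(e^u)$ and $\Delta_x(u)=L(u+x)-L(u)$. Then $\Delta_x(u)/a(e^u)\to C\int_0^xe^{p\rho y}\,dy$ as $u\to\infty$. Hence, for every real $x$,
$$\frac{\Delta_1(u+x)}{\Delta_1(u)}=\frac{\Delta_{1+x}(u)-\Delta_x(u)}{\Delta_1(u)}\to e^{p\rho x}.$$
By (1), $\Delta_1(u)=e^{-2\delta u}u^r\{\Psi_1(u)+o(1)\}$, where $\Psi_1(u)=e^{-2\delta}\Psi(u+1)-\Psi(u)$. Since $\delta>0$, $\Psi_1$ has the same frequencies as $\Psi$. It follows that
$$e^{-2\delta x}\Psi_1(u+x)-e^{p\rho x}\Psi_1(u)\to0,\qquad u\to\infty .$$
A trigonometric polynomial that tends to zero vanishes identically. So every frequency $\theta$ of $\Psi$ satisfies $e^{(-2\delta+i\theta)x}=e^{p\rho x}$ for all $x$, which forces $\theta=0$. ∎

**Proof of Theorem 2.2.** By Theorem 2.1, it suffices to exclude roots with $\kappa<\operatorname{Re}s\le\kappa+1$. For part 2 this is done in the Appendix.

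For part 1, put $\theta=\max(\kappa-\frac12,0)$. The hypothesis says that $1/(2\alpha)-\theta\ge1$. For $x\ge a>1$ we have $(a-\beta)/(x-\beta)\le a/x$. Therefore
$$\frac{x^\kappa f_A(x)}{a^\kappa f_A(a)}\le\Big(\frac xa\Big)^{\kappa-1/2}e^{-(x-a)/(2\alpha)}\le e^{-(x-a)\{1/(2\alpha)-\theta\}}\le e^{-(x-a)} .$$
Integration gives $E[A^\kappa;A>a]\le a^\kappa f_A(a)$. This implies (5), and Lemma 4.3 applies. ∎

**Proof of Theorem 2.3.** 1. Here $0\le\beta'<\beta<1$. For $x\ge0$, the binomial series gives
$$f(x)=c_0e^{-\nu x/2}(1-\beta e^{-x})^{-1/2}(1-\beta'e^{-x})^{-(\nu+1)/2}=\sum_{j\ge0}c_je^{-(\nu/2+j)x},$$
with $c_j>0$ and $\sum c_j<\infty$. We use the familiar fact that mixtures of exponentials lead to real, interlacing roots [cf. Kuznetsov, Kyprianou and Pardo (2012)]. In Lemma 4.2,
$$\chi(s)=\sum_{j\ge0}\frac{a_j}{\nu/2+j-s},\qquad a_j=c_j\int e^{-(\nu/2+j)y}\,U(dy)>0 .$$
This function is meromorphic in the plane, and (4) continues to $\operatorname{Re}s>0$. The imaginary part of $\chi(s)$ has the sign of $\operatorname{Im}s$, so all roots of $\varphi(s)=1$ in this half-plane are real.

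The function $\chi$ increases strictly on $(0,\nu/2)$, and it increases from $-\infty$ to $\infty$ on $(\nu/2,\nu/2+1)$. Hence the only roots in $(0,\nu/2+1)$ are $\kappa$ and one root $\kappa_1>\nu/2$.

If $\kappa_1<\kappa+1$, then $d(\kappa_1)=E(Y-V)^{\kappa_1-1}>0$, so $\kappa_1$ is a pole of $G$. In all cases the only leading pole is $\min(\kappa_1,\kappa+1)$, and Theorem 2.1 applies. If $\nu>p+2$, then $\kappa+1<\nu/2$ and (2) holds.

2. Here $\beta'<0$, so the hypothesis $(p+3)(1-\beta')\le\nu+1$ implies $\nu>p+2$. For $x>1$,
$$-\frac{xf_A'(x)}{f_A(x)}=\frac x{2(x-\beta)}+\frac{(\nu+1)x}{2(x-\beta')}>\frac12+\frac{\nu+1}{2(1-\beta')}\ge\kappa+2 .$$
Thus $f_A(x)<f_A(a)(x/a)^{-\kappa-2}$ for $x>a>1$. This gives (5), and Lemma 4.3 applies. ∎

**Proof of Theorem 2.4.** All limits are taken as $\alpha\to0$, with $\beta$ fixed. We show that the values of $d$ at the complex roots are, asymptotically and after normalization, the Fourier coefficients of a distribution on the circle. We then show that this distribution concentrates near a finite set, so that they cannot all vanish.

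*Step 1: the roots.* For fixed $s>0$ we have $\varphi(s)\to\beta^s<1$, so $\kappa\to\infty$. For $\theta>0$, Laplace's method gives
$$\lim_{s\to\infty}\frac1s\log E\Big(\beta+\frac{\theta Z^2}{2s}\Big)^s=\sup_{a>\beta}\Big\{\log a-\frac{a-\beta}\theta\Big\}.$$
The right-hand side is negative for $\theta<\ell$ and positive for $\theta>\ell$. The expectation is increasing in $\theta$, and it equals 1 for $s=\kappa$, $\theta=2\alpha\kappa$. Hence $\alpha p=2\alpha\kappa\to\ell$.

Next, $\varphi(\kappa+w)=E(A^*)^w$, with $A^*$ as in Lemma 4.4 for $y=0$, $q=\kappa$ and $\lambda=2\alpha\kappa$. By that lemma,
$$\varphi(\kappa+w)\to\ell^w\qquad\text{locally uniformly for }|\operatorname{Re}w|\le1 . \tag{6}$$
By Hurwitz's theorem, for each fixed $j\ge1$ there are $w_j\to2\pi ij/\log\ell$ with $\varphi(\kappa+w_j)=1$. By Lemma 4.1, $\operatorname{Re}w_j>0$.

*Step 2: a change of measure.* Put $S=Y-V$ and $\lambda=2\alpha(\kappa-1)$, so that $\lambda\to\ell$. Define a probability measure $Q$ by $dQ=S^{\kappa-1}\,dP/d(\kappa)$. Then
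$$E_QS^w=d(\kappa+w)/d(\kappa).$$
By (3),
$$d(\kappa)\ge E(Y-1)^{\kappa-1}\ge(\kappa-1)\varphi(\kappa-1)d(\kappa-1),\qquad d(\kappa+\tfrac12)\le EY^{\kappa-1/2}=\frac{(\kappa-\frac12)\,d(\kappa-\frac12)}{1-\varphi(\kappa-\frac12)} .$$
The first inequality and (6) give $E_QS^{-1}=O(1/\kappa)$, and hence $E_QS^{-1/2}=O(\kappa^{-1/2})$. The second then gives $E_QS^{1/2}=O(\kappa^{1/2})$. Thus
$$E_Q(S/\kappa)^{-1}+E_Q(S/\kappa)^{1/2}=O(1). \tag{7}$$

Suppose that, along some sequence $\alpha\to0$, $G$ has no nonreal pole with $\operatorname{Re}s<\kappa+\delta_0$. Then, for each $j\ge1$, eventually $d(\kappa+w_j)=0$, that is, $E_Q(S/\kappa)^{w_j}=0$. By (7), the function $w\mapsto E_Q(S/\kappa)^w$ is Lipschitz on $|\operatorname{Re}w|\le1/4$, uniformly in $\alpha$. Since $w_j-2\pi ij/\log\lambda\to0$, we get
$$E_Q\exp(2\pi ij\log S/\log\lambda)\to0,\qquad j\ge1 .$$
So, along this sequence,
$$\log S/\log\lambda\ (\text{mod }1)\ \text{is asymptotically uniform under }Q. \tag{8}$$
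We shall contradict (8).

*Step 3: typical sequences under $Q$.* Put $Y_j=1+A_{j+1}+A_{j+1}A_{j+2}+\cdots$, so that $Y_0=Y$. For $j\ge1$ put $\xi_j=\lambda\Pi_jY_j/S$. Then
$$Y_{j-1}=1+A_jY_j,\qquad\xi_j=\xi_{j+1}+\frac{\xi_{j+1}}{A_{j+1}Y_{j+1}},\qquad\xi_1=\lambda\Big(1-\frac{1-V}S\Big). \tag{9}$$
In particular, $\xi_j$ decreases in $j$ and is at most $\lambda$.

Let $N=\lceil\kappa^2\rceil$ and $\varepsilon=\kappa^{-1/3}$. Let $\Omega_\alpha$ be the event on which

- (a) $|A_j-\max(\beta,\xi_j)|\le3\varepsilon$ for all $j\le2N$;
- (b) $\kappa^{1/2}\le S\le\kappa^2$;
- (c) $\Pi_NY_N\le\exp(-\kappa^{3/2})$ and $Y_{2N}\le\exp(\kappa^{3/2})$.

We claim that $Q(\Omega_\alpha)\to1$. For (b) this follows from (7).

For (a), fix $j$ and write
$$S=\Pi_{j-1}Y_j\,(y+A_j),\qquad y=\frac{1-V+\Pi_1+\dots+\Pi_{j-1}}{\Pi_{j-1}Y_j}\ge0 .$$
Neither $y$ nor $\Pi_{j-1}Y_j$ involves $A_j$. So under $Q$, given $V$ and the other $A_i$, the variable $A_j$ has the density of Lemma 4.4 with $q=\kappa-1$. By that lemma and a union bound, with $Q$-probability tending to one, $|A_j-\hat a|\le\varepsilon$ for all $j\le2N$, where $\hat a=\max(\beta,\lambda-y)$.

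Now $\xi_j=\zeta(A_j)$, where $\zeta(a)=\lambda a/(y+a)$. One checks that $\max\{\beta,\zeta(\hat a)\}=\hat a$. Since $y+\hat a\ge\lambda$, we also have $0\le\zeta'(a)\le\lambda/(y+a)\le2$ for $a\ge0$ with $|a-\hat a|\le\varepsilon$. This gives (a).

Let $D$ be the event that (c) fails. We have $EY=(1-\alpha-\beta)^{-1}$ and $E\Pi_NY_N=(\alpha+\beta)^NEY$. So Markov's inequality gives $P(D)=O(\exp(-\kappa^{3/2}))$. By Hölder's inequality,
$$Q(D)\le\frac{d(\kappa+\frac12)}{d(\kappa)}\Big\{\frac{P(D)}{d(\kappa+\frac12)}\Big\}^{1/(2\kappa-1)} .$$
The first factor is $O(\kappa^{1/2})$ by (7), and $d(\kappa+\frac12)\ge E(1-V)^{\kappa-1/2}=1/(\kappa+\frac12)$. Hence $Q(D)\to0$, and the claim is proved.

*Step 4: a deterministic recursion.* For $x\ge0$, define
$$\bar x_0=x,\qquad\bar y_0=\frac1{1-\beta},\qquad\bar x_{i+1}=\bar x_i+\frac1{\bar y_i},\qquad\bar y_{i+1}=1+\bar x_i\bar y_i . \tag{10}$$
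The sequence $\bar x_i$ increases and eventually exceeds 1. Indeed, otherwise $\bar y_i\le\bar y_0+i$, and $\sum1/\bar y_i$ would diverge. So $\bar y_i$ eventually grows geometrically, and $\bar x_\infty(x)=x+\sum_i1/\bar y_i$ is finite.

The function $\bar x_\infty$ is analytic near every $x^*\ge0$. To see this, choose $c>0$ and $i_0$ such that, at $x^*$,
$$|\bar x_{i_0}|>1+3c,\qquad|\bar y_{i_0}|>(1+c)/c^2 .$$
These inequalities persist in a complex neighbourhood of $x^*$, in which the first $i_0$ iterates are analytic. By induction, $|\bar x_i|\ge1+2c$ and $|\bar y_{i+1}|\ge(1+c)|\bar y_i|$ there for all $i\ge i_0$. So the series converges uniformly.

Since $\bar x_\infty(x)>x$, the function $\bar x_\infty$ is not constant on $[0,\infty)$. Consequently the set
$$\mathcal R=\{x\in[\beta,\ell]:\bar x_\infty(x)=\ell\}$$
is finite.

*Step 5: concentration.* Take any sequence $\alpha\to0$, and for each $\alpha$ any sample point in $\Omega_\alpha$. Let $m$ be the largest index with $\xi_m>\beta+\varepsilon^{1/2}$. By (9) and (b), $\xi_1=\lambda+O(\kappa^{-1/2})$. Together with (c), this shows that eventually $1\le m<N$.

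For $m<j\le2N$, (a) gives $|A_j-\beta|\le4\varepsilon^{1/2}$. Iterating the first relation in (9) from $2N$ down to $m$ and using (c), we find $Y_m\to1/(1-\beta)$.

For $j\le m$, (a) gives $A_j=\xi_j+O(\varepsilon)$ and $\xi_j/A_j=1+O(\varepsilon^{1/2})$. Put $x_i=\xi_{m-i}$ for $0\le i<m$, and $y_i=Y_{m-i}$ for $0\le i\le m$. Then (9) becomes
$$x_{i+1}=x_i+\frac{1+O(\varepsilon^{1/2})}{y_i},\qquad y_{i+1}=1+\{x_i+O(\varepsilon)\}y_i , \tag{11}$$
uniformly in $i$. Since $y_m=Y\to\infty$ and the $x_i$ are bounded, $m\to\infty$. Pass to a subsequence along which $x_0\to x\in[\beta,\ell]$. Then $(x_i,y_i)\to(\bar x_i,\bar y_i)$ for each fixed $i$, where the limit is the solution of (10).

Choose $i_0$ and $c>0$ with $\bar x_{i_0}>1+2c$. As $x_i$ increases in $i$, eventually $y_{i+1}\ge(1+c)y_i$ for $i_0\le i<m$. By (b), this implies $m=O(\log\kappa)$. By (11), it also implies
$$\xi_1-x_i=x_{m-1}-x_i=O((1+c)^{-i}),\qquad i_0\le i<m .$$
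Letting $\alpha\to0$ and then $i\to\infty$ gives $\bar x_\infty(x)=\ell$, that is, $x\in\mathcal R$. Moreover,
$$\log(y_{i+1}/y_i)=\log\lambda+O(\varepsilon+(1+c)^{-i}),\qquad i_0\le i<m .$$
Summing from $i$ to $m-1$, we obtain
$$\log Y-m\log\lambda=\log y_i-i\log\lambda+O(\varepsilon\log\kappa+(1+c)^{-i}).$$
Again let $\alpha\to0$ and then $i\to\infty$. It follows that $\Phi(x)=\lim_i(\log\bar y_i-i\log\ell)$ exists, and that $\log S-m\log\lambda\to\Phi(x)$.

The sequence and the sample points were arbitrary. Hence, uniformly on $\Omega_\alpha$, the distance modulo 1 from $\log S/\log\lambda$ to the finite set $\Phi(\mathcal R)/\log\ell$ tends to zero. Since $Q(\Omega_\alpha)\to1$, this contradicts (8).

Thus, for all small $\alpha$, $G$ has a nonreal pole with $\operatorname{Re}s<\kappa+\delta_0$. It has no real pole in $(\kappa,\kappa+1)$, where $\varphi>1$. So no leading pole is real, and Condition 2.1 fails by Theorem 2.1. Finally, $\Psi$ is nonzero and has no constant term. It therefore has a positive upper limit and a negative lower limit at infinity, which gives the sign changes. ∎

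**Proof of Theorem 3.1.** We use the following special case of Theorems 2.3 and 2.4 of Kulik, Soulier and Wintenberger (2019), numbered as in the arXiv version. Let $(X_j)$ be a regularly varying sequence of index $p$ that is a function of a stationary Markov chain $(W_j)$. Suppose that there are $q\in(0,p)$ and a function $\mathcal V\ge1$ such that

- (i) $E[\mathcal V(W_1)\mid W_0]\le\theta\mathcal V(W_0)+\text{const}$, with $\theta<1$;
- (ii) the sets $\{\mathcal V\le x\}$ are small for a fixed number of steps;
- (iii) $|X_0|^q\le\text{const}\cdot\mathcal V(W_0)$;
- (iv) $E[\mathcal V(W_0);|X_0|>u]=O(u^q\bar F(u))$.

Then, for $k$ as in the theorem,
$$\mathbb M_n(\psi)=k^{-1/2}\sum_{j=1}^n\{\psi(X_j/u_n)-E\psi(X_j/u_n)\}$$
converges weakly to a centred Gaussian process. The convergence holds jointly at $\psi=\log_+$ and uniformly over $\psi=1_{(s,\infty)}$, $\frac12\le s\le2$, and the limit is continuous in $s$. The limiting variance is
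$$\int\psi^2\,d\nu_0+2\sum_{j\ge1}\int\psi(x_0)\psi(x_j)\,d\nu_{0,j},$$
where $\nu_{0,j}$ is the vague limit of $P((X_0,\dots,X_j)/u\in\cdot)/\bar F(u)$ and $\nu_0=\nu_{0,0}$.

Our sequence is regularly varying by Mikosch and Stărică (2000). Take $W_j=(\sigma_j^2,Z_j)$, $0<q<\min(2,p)$, and
$$\mathcal V(\sigma^2,z)=1+\sigma^q\{(\beta+\alpha z^2)^{q/2}+c\,(1+|z|^q)\}.$$
Choose $c>0$ so small that $\theta=\varphi(q/2)+c\{1+\mu(q/2)\}<1$. Then (iii) is clear, and (i) follows from the subadditivity of $x^{q/2}$.

On $\{\mathcal V(W_0)\le x\}$, $\sigma_1^2$ lies in a bounded interval $[\omega,x']$. So the conditional density of $\sigma_2^2$ is bounded away from zero on $[\omega+x',\omega+x'+1]$. As $Z_2$ is independent of $\sigma_2^2$, (ii) holds with two steps.

By (1), $P(\sigma_0>y)=O(y^{-p})$. Hence $E[\sigma_0^q;\sigma_0>y]\le\text{const}\cdot y^{q-p}$ for all $y>0$. Conditioning on $Z_0$ and using $E|Z|^p<\infty$ gives (iv).

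Let $T_n(s)=k^{-1}\sum_j1_{\{X_j>su_n\}}$ and $S_n=X_{n-k,n}/u_n$, so that $T_n(S_n)=1$ a.s. The density of $X_0$ decreases on $(0,\infty)$. By the monotone density theorem, the derivative of $ET_n(s)$ tends to $-ps^{-p-1}$, locally uniformly. Hence
$$\sqrt k(S_n-1)=\gamma\,\mathbb M_n(1_{(1,\infty)})+o_P(1).$$
Since $\hat\gamma_{k,n}=\int_{S_n}^\infty T_n(s)\,ds/s$, it follows that
$$\sqrt k\{\hat\gamma_{k,n}-\gamma-B(u_n)\}=\mathbb M_n(\psi)+o_P(1),\qquad\psi(x)=(\log x-\gamma)1_{\{x>1\}} .$$
On $\{x_0>1\}$, $\nu_{0,j}$ is a probability measure under which $x_0$ is standard Pareto of index $p$ and independent of $x_j/x_0$. For such a Pareto variable $\Xi$ and any real $y$, direct integration gives $E\psi(\Xi)\psi(\Xi y)=\gamma^2P(\Xi y>1)$. So the limiting variance is $v^2$.

Finally, insert (1) in the definition of $B$ and use dominated convergence. A term $x^{-z}$ in (1), with $\operatorname{Re}z>0$, is multiplied by
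$$\frac1C\int_1^\infty s^{-p-1}(s^{-z}-1)\,ds=-\frac z{Cp(p+z)}\ne0 .$$
This gives the expansion of $B$. Under (2), take $z=2$ and use $u_n\sim(Cn/k)^{1/p}$. ∎

## Appendix: Roots of the moment equation for the ARCH(1) process

Let $Z$ be normal, $\beta=0$ and $1/7\le\alpha\le1$. We show that $\varphi(s)\ne1$ for $\kappa<\operatorname{Re}s\le\kappa+1$. Since $\varphi(1)=\alpha\le1$ and $\varphi(10)=654729075\,\alpha^{10}>1$, we have $1\le\kappa<10$. Put
$$g(s)=\log\varphi(s)=s\log(2\alpha)+\log\Gamma(s+\tfrac12)-\log\sqrt\pi .$$
Suppose that $s=\theta+it$ is a root with $\kappa<\theta\le\kappa+1$. We may assume $t>0$. Write $z_j=t/(\theta+\frac12+j)$. By the Weierstrass product for $\Gamma$, the real and imaginary parts of $g(s)\in2\pi i\mathbb Z$ read
$$g(\theta)=\frac12\sum_{j\ge0}\log(1+z_j^2),\qquad tg'(\theta)+\sum_{j\ge0}(z_j-\arctan z_j)\in2\pi\mathbb Z . \tag{12}$$
The last expression is positive, hence at least $2\pi$. Differentiation shows that $z-\arctan z\le\frac z3\log(1+z^2)$ for $z\ge0$. Therefore
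$$2\pi\le t\Big\{g'(\theta)+\frac{2g(\theta)}{3(\theta+\frac12)}\Big\}.$$
Since $g$ is convex and $g(\kappa)=0$, the term in braces increases with $\theta$.

The digamma function satisfies $\log(x-\frac12)<\Gamma'(x)/\Gamma(x)<\log x$ for $x>\frac12$. By the first inequality, $\log\Gamma(x+\frac12)-x\log x+x$ is increasing. Comparing its values at $\kappa$ and 1, and using $g(\kappa)=0$, gives
$$\log(2\alpha\kappa)\le1-\frac{1-\log2}\kappa\le1-\frac{0.3}\kappa .$$
Consequently,
$$g(\kappa+1)=\log\{2\alpha(\kappa+\tfrac12)\}\le1+\frac{0.2}\kappa,\qquad g'(\kappa+1)\le1-\frac{0.3}\kappa+\log\Big(1+\frac{1.5}\kappa\Big).$$
It follows that $t\ge2\pi/J(\kappa)$, where
$$J(\kappa)=1-\frac{0.3}\kappa+\log\Big(1+\frac{1.5}\kappa\Big)+\frac{2+0.4/\kappa}{3\kappa+4.5}$$
is decreasing for $\kappa\ge1$.

On the other hand, the first equation in (12) and $\log(1+z^2)\ge z^2/(1+z^2)$ give
$$1+\frac{0.2}\kappa\ge g(\theta)\ge\frac12\int_{\kappa+3/2}^\infty\frac{t^2\,dx}{t^2+x^2}=\frac t2\arctan\frac t{\kappa+3/2}. \tag{13}$$
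In the table, the left side of (13) and $J$ are evaluated at the left endpoint of each interval, and $\kappa+3/2$ at the right endpoint.

| $\kappa$ | left side of (13) at most | $t$ at least | right side of (13) at least |
|---|---|---|---|
| $[1,2]$ | 1.20 | 3.24 | 1.209 |
| $[2,4]$ | 1.10 | 3.88 | 1.19 |
| $[4,7]$ | 1.05 | 4.58 | 1.13 |
| $[7,10]$ | 1.03 | 5.09 | 1.06 |

Every row contradicts (13), so there is no such root.

## References

Baek, C., Pipiras, V., Wendt, H. and Abry, P. (2009). Second order properties of distribution tails and estimation of tail exponents in random difference equations. *Extremes* **12** 361–400.

Bollerslev, T. (1986). Generalized autoregressive conditional heteroskedasticity. *J. Econometrics* **31** 307–327.

Bollerslev, T. (1987). A conditionally heteroskedastic time series model for speculative prices and rates of return. *Rev. Econ. Stat.* **69** 542–547.

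Buraczewski, D., Damek, E. and Przebinda, T. (2015). On the rate of convergence in the Kesten renewal theorem. *Electron. J. Probab.* **20**.

de Calan, C., Luck, J. M., Nieuwenhuizen, T. M. and Petritis, D. (1985). On the distribution of a random variable occurring in 1D disordered systems. *J. Phys. A* **18** 501–523.

de Haan, L. and Ferreira, A. (2006). *Extreme Value Theory: An Introduction*. Springer, New York.

de Haan, L., Mercadier, C. and Zhou, C. (2016). Adapting extreme value statistics to financial time series: Dealing with bias and serial dependence. *Finance Stoch.* **20** 321–354.

Drees, H. (2000). Weighted approximations of tail processes for β-mixing random variables. *Ann. Appl. Probab.* **10** 1274–1301.

Drees, H. (2003). Extreme quantile estimation for dependent data, with applications to finance. *Bernoulli* **9** 617–657.

Engle, R. F. (1982). Autoregressive conditional heteroscedasticity with estimates of the variance of United Kingdom inflation. *Econometrica* **50** 987–1007.

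Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, New York.

Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* **1** 126–166.

Guivarc'h, Y. (2006). Heavy tail properties of stationary solutions of multidimensional stochastic recursions. *IMS Lecture Notes Monogr. Ser.* **48** 85–99.

Hill, B. M. (1975). A simple general approach to inference about the tail of a distribution. *Ann. Statist.* **3** 1163–1174.

Jögi, P., Sornette, D. and Blank, M. (1998). Fine structure and complex exponents in power-law distributions from random maps. *Phys. Rev. E* **57** 120–134.

Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. *Acta Math.* **131** 207–248.

Kulik, R., Soulier, P. and Wintenberger, O. (2019). The tail empirical process of regularly varying functions of geometrically ergodic Markov chains. *Stochastic Process. Appl.* **129** 4209–4238. arXiv:1511.04903.

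Kuznetsov, A., Kyprianou, A. E. and Pardo, J. C. (2012). Meromorphic Lévy processes and their fluctuation identities. *Ann. Appl. Probab.* **22** 1101–1135.

Mikosch, T. and Stărică, C. (2000). Limit theory for the sample autocorrelations and extremes of a GARCH(1,1) process. *Ann. Statist.* **28** 1427–1451.

Nelson, D. B. (1990). Stationarity and persistence in the GARCH(1,1) model. *Econometric Theory* **6** 318–334.
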